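\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\bar{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Distortion Rates of Greedy Tree-Structured\\ Vector Quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
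Growing a binary tree by repeatedly applying 2-means to one of its leaves is a standard way to design a vector quantizer. Under the name bisecting $k$-means it is also a standard clustering method. Its distortion has long been known to vanish as the number $N$ of leaves grows. Whether it does so at the rate $N^{-2/d}$ of the best unconstrained quantizers in $\R^d$ has, to our knowledge, remained open. We prove that it does, for every distribution with a finite moment of some order $p>2$. The bound is nonasymptotic, requires no density, and allows the 2-means problems to be solved approximately. We also show that for every such distribution that is not purely singular, the greedy tree is asymptotically within a constant factor of the optimal quantizer. The factor depends only on the dimension and on the accuracy of the splits. The proofs combine an impurity decrease inequality, valid under arbitrarily heavy tails within a cell, with a chain of inequalities between the intrinsic volumes of the cells.
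\end{abstract}

\section{Introduction}\label{sec:intro}

A tree-structured vector quantizer encodes a point of $\R^d$ by passing it down a binary tree of hyperplane tests and returning the centroid of the leaf that it reaches. The tree is almost always designed greedily. One picks a leaf, divides it by 2-means, and repeats. This procedure appears in cluster analysis in \cite{EC65} and in speech coding in \cite{BGGM80}, and versions that split one leaf at a time were developed in \cite{MRG85,RG91}. It is used in color quantization \cite{WWP88} and, as bisecting $k$-means, in document clustering \cite{SKK00}. Its appeal is that both design and encoding are far cheaper than for an unstructured codebook. See \cite{GN98} for a survey.

How much accuracy do these savings cost? The benchmark is classical. Under a moment condition, the mean squared error of the best quantizer with $N$ codewords is $O(N^{-2/d})$ \cite{Pierce70}, and Zador's theorem gives its exact asymptotics \cite{Zador82,BW82,GL00}. Much less is known about greedy trees. Nobel and Olshen \cite{NO96} studied termination and continuity of greedy growing, and Nobel \cite{Nobel97} proved that the distortion of a class of growing procedures tends to zero. Rates came later, for modified algorithms. Dasgupta and Freund \cite{DF09} and Verma, Kpotufe and Dasgupta \cite{VKD09} obtained bounds of the form $N^{-c/d}$ for bounded data, with an unspecified constant $c$. Their trees use additional spherical splits to remove outliers.

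We know of no earlier result that gives the exponent $2/d$ for the greedy 2-means tree on general sources. Our main contribution is to establish it. For every source with a finite moment of order $p>2$, the tree with $N$ leaves has distortion at most $C(\E|X|^p)^{2/p}N^{-2/d}$. If the source is not purely singular, the ratio of this distortion to the optimal one is asymptotically bounded by a constant that does not depend on the source. Thus the tree structure and the greedy design together cost only a constant factor at high resolution. The algorithm is not modified, and we assume nothing about the shapes of its cells or the balance of its splits.

The sharp exponent cannot be obtained by iterating a worst-case bound on the effect of one split. If the covariance matrix of a cell is a multiple of the identity, no split removes more than the fraction $1/d$ of its distortion. The rate $N^{-2/d}$ requires the fraction $1-2^{-2/d}\approx1.39/d$ for each doubling of $N$. We therefore argue by packing. The difficulty is that greedy cells can be arbitrarily thin, and the distortion of a cell can come from a tiny mass far from its centroid. We attach to each cell $d$ potentials, one for each intrinsic volume. The $j$th potential contracts under a split, except for an error controlled by the $(j+1)$st. The last potential is built from ordinary volume and never increases.

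Table~\ref{tab:compare} places our result among the closest earlier ones.

\begin{table}[h]
\centering
\caption{Distortion guarantees with $N$ codewords in $\R^d$}\label{tab:compare}
\smallskip
\begin{tabular}{|m{2cm}|m{5.9cm}|m{3.2cm}|m{2.9cm}|}
\hline
 & Algorithm & Source & Distortion\\ \hline
This paper & Greedy tree, exact or approximate 2-means splits & A moment of order $p>2$ & $O(N^{-2/d})$\\ \hline
\cite{Nobel97} & Greedy tree & Regularity conditions & $o(1)$\\ \hline
\cite{DF09} & Random projection splits and spherical splits & Bounded support & $O(N^{-c/d})$\\ \hline
\cite{VKD09} & 2-means or principal direction splits and spherical splits & Bounded support & $O(N^{-c/d})$\\ \hline
\cite{LP15,ELP20} & Greedy insertion of codewords, without a tree & Moment or regularity conditions & $O(N^{-2/d})$\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:setting} describes the algorithm and outlines the analysis. Section~\ref{sec:main} contains the conditions, the main results and a comparison with related work. Section~\ref{sec:packing} develops the packing theory, and Section~\ref{sec:counting} turns it into bounds on the number of cells. Section~\ref{sec:discussion} lists some limitations. All proofs are in the Supplement that follows the references.

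\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\vol$ for Lebesgue measure, $\cl A$ for the closure of $A$, and $\#$ for cardinality. Throughout,
\[
\theta=\frac{d}{d+2},\qquad\text{so that}\qquad \frac{1-\theta}{\theta}=\frac2d .
\]
Unless stated otherwise, $C$ and $c$, with or without subscripts, are positive constants that depend only on $d$ and on the parameters $\kappa$ and $p$ of Conditions~\ref{cond:split} and~\ref{cond:moment}. Those without subscripts may change from line to line.

\section{Tree-structured vector quantizers}\label{sec:setting}

\subsection{Model setting and greedy growing algorithm}

Let $X$ be a random vector in $\R^d$ with law $\mu$ and finite second moment. The measure $\mu$ may be the empirical measure of a data set. For a Borel set $A$ of mass $m(A)=\mu(A)>0$, define its centroid and its distortion by
\[
\bx(A)=\frac1{m(A)}\int_A x\,d\mu,\qquad S(A)=\int_A|x-\bx(A)|^2\,d\mu .
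\]
If $A$ is partitioned into Borel sets $A'$ and $A''$ of positive mass, and $\nu=m(A')m(A'')/m(A)$, then
\begin{equation}\label{eq:anova}
\begin{split}
S(A)-S(A')-S(A'')&=m(A')|\bx(A')-\bx(A)|^2+m(A'')|\bx(A'')-\bx(A)|^2\\
&=\nu\,|\bx(A'')-\bx(A')|^2 .
\end{split}
\end{equation}
Let $\Delta^*(A)$ be the supremum of \eqref{eq:anova} over all such partitions, or zero if there are none. It is the decrease achieved by optimal 2-means on $A$, and it is positive whenever $S(A)>0$.

The \emph{root cell} $A_0$ is a convex Borel set with $\mu(A_0)=1$, ordinarily $\R^d$. A \emph{splitting rule} assigns to each cell $A$ with $S(A)>0$ a unit vector $v$ and a threshold $t$. These define the two daughter cells
\[
A'=A\cap\{x:\langle x,v\rangle\le t\},\qquad A''=A\cap\{x:\langle x,v\rangle>t\}.
\]
We write $\nu(A)$ for the corresponding value of $\nu$, and $\Delta(A)$ for the decrease \eqref{eq:anova}. Cells with $S(A)=0$ are not split. Let $\cT$ be the set of all cells obtained by splitting indefinitely. Cells are convex, and any two are nested or disjoint. An \emph{antichain} is a family of pairwise disjoint cells.

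The algorithm starts from $\cP_1=\{A_0\}$. It obtains $\cP_{N+1}$ from $\cP_N$ by replacing one cell with its daughters. We allow either of the following growing rules, with ties broken arbitrarily.
\begin{enumerate}
\item[(G1)] Split a cell with the largest distortion $S(A)$, as in \cite{MRG85}.
\item[(G2)] Split a cell with the largest decrease $\Delta(A)$.
\end{enumerate}
If all cells have zero distortion, we put $\cP_{N+1}=\cP_N$. The distortions of the greedy quantizer and of the optimal quantizer are
\[
D_N=\sum_{A\in\cP_N}S(A),\qquad D_N^*=\inf_{z_1,\dots,z_N\in\R^d}\E\min_{i\le N}|X-z_i|^2 .
\]
For an empirical measure these are the normalized $k$-means costs, with $k=N$, of bisecting $k$-means and of the best clustering.

\subsection{Roadmap of the analysis}

The central quantity is the counting function
\[
\cN(\eps)=\#\{A\in\cT:S(A)\ge\eps\},\qquad \eps>0 .
\]
A bound $\cN(\eps)=O(\eps^{-\theta})$ implies $D_N=O(N^{-2/d})$ under both growing rules (Lemma~\ref{lem:transfer}). Suppose for a moment that $A_0$ is bounded and that every cell satisfies $\diam(A)^d\le C\vol(A)$. Then H\"older's inequality gives, for every antichain $\mathcal A$,
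\[
\sum_{A\in\mathcal A}S(A)^\theta\le C\sum_{A\in\mathcal A}m(A)^\theta\vol(A)^{1-\theta}\le C\vol(A_0)^{1-\theta}.
\]
This is the familiar argument for adaptive dyadic partitions \cite{BS67}. Greedy cells need not have this shape, and may even be unbounded. Section~\ref{sec:packing} proves a weak-type substitute for the last display that holds for cells of any shape. Section~\ref{sec:counting} passes from antichains to the whole tree.

\section{Main results}\label{sec:main}

\subsection{Definitions and technical conditions}

For a cell $A$ split with unit normal $v$, let
\[
h(A)=\langle\bx(A'')-\bx(A'),v\rangle .
\]
Then $\nu(A)h(A)^2$ is the decrease in the distortion of the projection $\langle X,v\rangle$. In particular, $\nu(A)h(A)^2\le\Delta(A)$.

\begin{condition}\label{cond:split}
There is $\kappa\in(0,1]$ such that, for every $A\in\cT$ with $S(A)>0$, both daughters have positive mass and
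\[
\nu(A)h(A)^2\ge\kappa\,\Delta^*(A).
\]
\end{condition}

\begin{condition}\label{cond:moment}
There is $p>2$ such that $\E|X|^p<\infty$.
\end{condition}

Condition~\ref{cond:split} concerns the algorithm only. It compares the chosen split with the best one, and it allows $\Delta^*(A)/S(A)$ to be arbitrarily small. Condition~\ref{cond:moment} is the usual hypothesis of high-resolution theory. With only a second moment, even $D_N^*$ can fail to be $O(N^{-2/d})$ \cite[Section~6]{GL00}.

\subsubsection{Examples satisfying Condition~\ref{cond:split}}

The following rules satisfy the condition for every $\mu$. They are verified in Section~\ref{sec:verify}.

\begin{example}\label{ex:means}
Choose two points with $\int_A\min_{i=1,2}|x-z_i|^2\,d\mu\le S(A)-\kappa\Delta^*(A)$, and split $A$ along the perpendicular bisector of $z_1$ and $z_2$. Condition~\ref{cond:split} holds with this $\kappa$. Exact 2-means is the case $\kappa=1$.
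\end{example}

\begin{example}\label{ex:axes}
Choose an orthonormal basis, possibly depending on $A$, such as the coordinate axes or the principal axes of $A$. Among splits whose normal is a basis vector, take one that maximizes $\nu h^2$. Condition~\ref{cond:split} holds with $\kappa=1/d$.
\end{example}

\begin{example}\label{ex:lloyd}
Start from the two centroids produced by Example~\ref{ex:axes}, run any number of Lloyd iterations, and split along the bisector of the resulting pair. Condition~\ref{cond:split} holds with $\kappa=1/d$.
\end{example}

For a data set, the split in Example~\ref{ex:axes} is found by sorting along each axis. Our results therefore do not depend on solving the 2-means problem exactly.

\subsection{Convergence rates}

Our first theorem is the counterpart of Pierce's bound for greedy trees.

\begin{theorem}\label{thm:pierce}
Assume Conditions~\ref{cond:split} and~\ref{cond:moment}, and grow the tree by \textup{(G1)} or \textup{(G2)}. There is a constant $C$, depending only on $d$, $p$ and $\kappa$, such that for every $N\ge1$,
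\[
D_N\le C\inf_{a\in\R^d}\big(\E|X-a|^p\big)^{2/p}\,N^{-2/d}.
\]
\end{theorem}

The source may be atomic, singular or unbounded. In particular, on every data set in the unit ball of $\R^d$, bisecting $k$-means with the splits of Examples~\ref{ex:means}--\ref{ex:lloyd} has average cost at most $Ck^{-2/d}$. The constant does not depend on the number of data points.

At high resolution, the moment can be replaced by the functional that governs optimal quantizers. Let $f$ be the density of the absolutely continuous part of $\mu$, and put $\|f\|_\theta=(\int f^\theta dx)^{1/\theta}$. Zador's theorem \cite[Theorem~6.2]{GL00} states that under Condition~\ref{cond:moment},
\begin{equation}\label{eq:zador}
\lim_{N\to\infty}N^{2/d}D_N^*=J_d\|f\|_\theta<\infty,
\end{equation}
where $J_d\in(0,\infty)$ depends only on $d$.

\begin{theorem}\label{thm:zador}
Under the assumptions of Theorem~\ref{thm:pierce}, there is a constant $C(d,\kappa)$, independent of $\mu$ and $p$, such that
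\[
\limsup_{N\to\infty}N^{2/d}D_N\le C(d,\kappa)\,\|f\|_\theta .
\]
\end{theorem}

Since $D_N\ge D_N^*$, equation \eqref{eq:zador} shows that neither the exponent nor the functional of $f$ can be improved. Dividing the two estimates gives the following.

\begin{corollary}\label{cor:ratio}
Under the assumptions of Theorem~\ref{thm:pierce}, if $\mu$ is not singular with respect to Lebesgue measure, then
\[
\limsup_{N\to\infty}\frac{D_N}{D_N^*}\le\frac{C(d,\kappa)}{J_d}.
\]
If $\mu$ is singular, then $D_N=o(N^{-2/d})$.
\end{corollary}

\subsection{Quantizers trained on a sample}

Theorem~\ref{thm:pierce} is uniform over distributions, so it applies directly to a tree grown on training data. This gives a bound on the error for new observations.

\begin{corollary}\label{cor:sample}
Let $\mu$ be supported in the closed unit ball, and let $\mu_n$ be the empirical measure of $n$ independent draws from $\mu$. Grow $\cP_N$ from $\mu_n$ and the root $\R^d$ by \textup{(G1)} or \textup{(G2)}, with splits satisfying Condition~\ref{cond:split} for $\mu_n$. Let $\hat g(x)$ be the empirical centroid of the cell containing $x$. For each $\delta\in(0,1)$, with probability at least $1-\delta$,
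\[
\int|x-\hat g(x)|^2\,d\mu\le C\Big(N^{-2/d}+\frac{N\log(n+1)+\log(1/\delta)}{n}\Big),
\]
where $C$ depends only on $d$ and $\kappa$.
\end{corollary}

For fixed $\delta$, the bound is $O(N^{-2/d})$ throughout the range $N\le(n/\log n)^{d/(d+2)}$.

\subsection{Role of the number of leaves}

Two examples on the line, both with exact 2-means splits, show why the results take the form above. The first shows that Corollary~\ref{cor:ratio} has no version that is uniform over sources at fixed $N$. The second shows that Theorem~\ref{thm:pierce} cannot be restated in terms of depth.

\begin{example}\label{ex:finite}
Let $\mu$ put mass $(1-t)/2$ at each of $\pm1$ and mass $t/2$ at each of $\pm t$, where $0<t<1$. Then $D_3/D_3^*\ge(1-t)^3/(2t^2)$, which is unbounded as $t\to0$.
\end{example}

\begin{example}\label{ex:depth}
Let $\mu(\{10^i\})=(1-r)r^i$ for $i\ge0$, with $r=1/200$. Condition~\ref{cond:moment} holds with $p=2.3$. The tree grown to depth $k$ has distortion $2^{-k}\operatorname{Var}(X)$, whereas $D_N=O(4^{-k})$ for $N=2^k$.
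\end{example}

\subsection{Related works}

The closest quantitative results are those of \cite{DF09,VKD09}. They switch to a spherical split whenever the diameter of the data in a cell is much larger than its average spread. In the remaining cells, a hyperplane split removes a fraction of order $1/d$ of the distortion, and iterating gives $N^{-c/d}$. Theorem~\ref{thm:pierce} dispenses with the spherical splits and with bounded support, and it identifies the exponent. Their bounds have two features that ours lack. They control depth, and they replace $d$ by a local covariance dimension when that is smaller.

Rates for quantizers obtained by pruning a partition tree that is fixed in advance are given in \cite{CDR21}. Greedy quantization sequences \cite{LP15,ELP20} attain the order $N^{-2/d}$, but each new codeword may take points from any existing cell. In a tree, a boundary is never revised. Geometric rates in the depth for variance-minimizing splits of a scalar variable are studied in \cite{ZL25}. Wang and Moseley \cite{WM20} proved a constant approximation ratio for bisecting $k$-means under a hierarchical revenue objective, which is different from the distortion.

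The proofs use three ideas from elsewhere. The first is that a relative impurity decrease at each cell yields contraction along the tree, even for splits that are optimal only up to a constant factor. Chi, Vossler, Fan and Lv \cite{CVFL22} use this for random forests, assuming a sufficient impurity decrease condition. Here the corresponding inequality can fail for the variance, and we prove a version of it for another impurity. The second is the Fourier representation of the energy distance \cite{SR13}. The third is the weighted summation of a system of inequalities in successive dimensions, as in the work of Eskin, Margulis and Mozes on lattices \cite{EMM98}.

\section{Packing theory}\label{sec:packing}

In this section and the next, we assume Conditions~\ref{cond:split} and~\ref{cond:moment} and the normalization
\begin{equation}\label{eq:normal}
\E|X|^p\le1 .
\end{equation}
Let $\eta=(p-2)/(4p)\in(0,1/4)$. For $q\in(1,2)$, define $\beta=1-q/2$, and define $\alpha\in(0,1)$ by $1/2=(1-\alpha)/q+\alpha/p$. Both $\alpha$ and $\beta$ tend to zero as $q\uparrow2$. We fix $q$, depending only on $d$ and $p$, such that
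\begin{equation}\label{eq:q}
(d-1)\Big(\frac1q-\frac12\Big)\le\frac\eta2,\qquad \beta<\frac{\eta}{2(d+2)},\qquad (4d+6)\alpha\le\frac34 .
\end{equation}

\subsection{Impurity decrease}

A cell whose variance is spread over many scales loses only a small fraction of that variance in any split. We therefore measure progress by the impurity
\[
Q(A)=\frac1{2m(A)}\int_A\int_A|x-y|^q\,d\mu(x)\,d\mu(y),
\]
which would equal $S(A)$ if $q$ were $2$. It plays no part in the algorithm. The associated length scale, and the balance of a split, are
\[
\sigma(A)=\Big(\frac{Q(A)}{m(A)}\Big)^{1/q},\qquad \omega(A)=\frac{\min\{m(A'),m(A'')\}}{m(A)} .
\]

\begin{lemma}\label{lem:sid}
There is $c_1\in(0,1)$ such that every cell with $S(A)>0$ satisfies
\[
Q(A')+Q(A'')\le\big(1-c_1\omega(A)^\beta\big)Q(A)
\qquad\text{and}\qquad
\nu(A)h(A)^2\ge c\,m(A)\sigma(A)^2 .
\]
In particular, $h(A)\ge c\,\sigma(A)$.
\end{lemma}

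Thus a balanced split removes a constant fraction of $Q$, whatever the tails in the cell. An unbalanced split removes at least a small power of its balance.

\subsection{Weighted intrinsic volumes}

For a compact convex set $K\subset\R^d$ and $1\le j\le d$, let $V_j(K)$ be its $j$th intrinsic volume, with $V_j(\emptyset)=0$. We use the following standard facts \cite[Chapters~4 and~6]{Schneider14}. The functional $V_j$ is monotone, invariant under rigid motions, and homogeneous of degree $j$. It equals $j$-dimensional volume on sets of dimension at most $j$. For a box, it is the $j$th elementary symmetric function of the side lengths. Finally, if $H^-$ and $H^+$ are the closed half-spaces bounded by a hyperplane $H$, then
\begin{equation}\label{eq:valuation}
V_j(K\cap H^-)+V_j(K\cap H^+)=V_j(K)+V_j(K\cap H).
\end{equation}

Let $\B_k$ be the closed ball of radius $2^k$ about the origin. For a convex set $A$, possibly unbounded, define
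\[
W_j(A)=\sum_{k\ge0}2^{-k(j+\eta)}\,V_j(\cl A\cap\B_k).
\]
Then $W_j(A)\le C$ and $W_d(A)\le2\vol(A)$. By \eqref{eq:valuation}, a split along $H$ increases the total of $W_j$ by at most $W_j(\cl A\cap H)$. The next lemma bounds this increase in terms of $W_{j+1}$.

\begin{lemma}\label{lem:section}
Let $K$ be closed and convex, let $H$ be a hyperplane, and let $R\ge1$. Suppose that $K$ contains a point $w\in H$ and a point $z$ at distance $\ell>0$ from $H$, with $|w|,|z|\le R$. Then
\[
W_j(K\cap H)\le C\,\frac R\ell\,W_{j+1}(K),\qquad 1\le j\le d-1 .
\]
\end{lemma}

\subsection{Potentials and the packing bound}

The distance of a cell from the origin is measured by
\[
M(A)=\int_A\max\{1,|x|\}^p\,d\mu,\qquad L(A)=\Big(\frac{M(A)}{m(A)}\Big)^{1/p}.
\]
Note that $L(A)\ge1$ and $|\bx(A)|\le L(A)$. Fix $\chi\in\{0,\eta\}$ and let $\gamma=(d-\chi)/2$. Theorem~\ref{thm:pierce} needs only $\chi=0$, and the other value is used for Theorem~\ref{thm:zador}. For $1\le j\le d$, define
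\begin{equation}\label{eq:psi}
\Psi_j=\big(m^\gamma\sigma^{d-j}L^{j+\eta}W_j\big)^{1/(1+\gamma)}
=\big(m^{a_j}Q^{b_j}M^{e_j}W_j\big)^{1/(1+\gamma)},
\end{equation}
where $0^0=1$ and
\[
b_j=\frac{d-j}q,\qquad e_j=\frac{j+\eta}p,\qquad a_j=\gamma-b_j-e_j .
\]
The exponents $a_j$ increase with $j$. Since $1/2-1/p=2\eta$, the first inequality in \eqref{eq:q} gives
\begin{equation}\label{eq:a}
a_j\ge a_1=2\eta-\frac\chi2-\frac\eta p-(d-1)\Big(\frac1q-\frac12\Big)\ge\frac\eta2 .
\end{equation}
Hence $\Psi_j$ is a weighted geometric mean of $m$, $Q$, $M$ and $W_j$. The quantities $m$, $M$ and $W_d$ are additive under splits, so H\"older's inequality gives
\begin{equation}\label{eq:top}
\Psi_d(A')+\Psi_d(A'')\le\Psi_d(A).
\end{equation}
The lower potentials can increase, but only at balanced splits, and only to a level set by $\Psi_d$.

\begin{lemma}\label{lem:drift}
Let $d\ge2$. There are constants $\tau\in(0,1/2)$ and $s\in[1/2,1)$, depending only on $d$, $p$, $\kappa$ and $\chi$, and a function $\Phi$ on $\cT$ with $\Phi\ge\Psi_1^s$ and $\Phi(A_0)\le C$, such that every cell with $S(A)>0$ satisfies at least one of the following:
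\begin{enumerate}
\item[1)] $\Phi(A')+\Phi(A'')\le\Phi(A)$;
\item[2)] $\omega(A)\ge\tau$ and $\Phi(A')+\Phi(A'')\le C\,\Psi_d(A)^s$.
\end{enumerate}
\end{lemma}

The strict inequality $s<1$ is what prevents a logarithmic loss in the next theorem. For $d=1$ we set $s=1/2$. Let $w_0=\min\{1,\vol(A_0)\}^{1/(1+\gamma)}$.

\begin{theorem}\label{thm:packing}
For every antichain $\mathcal A\subset\cT$ and every $\lambda>0$,
\[
\#\{A\in\mathcal A:\Psi_1(A)\ge\lambda\}\le C\big(w_0\lambda^{-1}+\lambda^{-s}\big).
\]
\end{theorem}

\section{Upper bounds for the number of cells}\label{sec:counting}

Theorem~\ref{thm:packing} says nothing about long chains of nested cells with nearly the same distortion. Such chains occur only where the tails are heavy, and there $\Psi_1$ is much larger than the distortion alone would suggest. To quantify this, define for cells with $S(A)>0$
\[
\rho(A)=\min\{\diam A,\,L(A)\},\qquad u(A)=\frac{4\rho(A)}{\sigma(A)} .
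\]

\begin{lemma}\label{lem:compare}
Every cell with $S(A)>0$ satisfies $u(A)\ge1$,
\[
\Delta(A)\ge c\,S(A)\,u(A)^{-2\alpha},
\qquad\text{and}\qquad
\Psi_1(A)\ge c\,\big(S(A)^\gamma\rho(A)^\chi\big)^{1/(1+\gamma)}u(A)^{6\alpha}.
\]
\end{lemma}

The gain in the second inequality outweighs the loss in the first. This yields a bound on the whole tree.

\begin{theorem}\label{thm:count}
Let $\eps,\delta>0$ and $T\ge1$, and put $\lambda=(\eps^\gamma\delta^\chi)^{1/(1+\gamma)}$. Then
\[
\#\{A\in\cT:S(A)\ge\eps,\ \rho(A)\ge\delta,\ u(A)\ge T\}\le CT^{-\alpha}\big(w_0\lambda^{-1}+\lambda^{-s}\big).
\]
\end{theorem}

For $\chi=0$ we have $\lambda=\eps^\theta$, and we may let $\delta\downarrow0$ to obtain
\begin{equation}\label{eq:count}
\#\{A\in\cT:S(A)\ge\eps,\ u(A)\ge T\}\le CT^{-\alpha}\Big(\min\{1,\vol(A_0)\}^{1-\theta}\eps^{-\theta}+\eps^{-s\theta}\Big).
\end{equation}
When $T=1$, the left side is $\cN(\eps)$. The growing rule enters only through the last lemma, which does not use \eqref{eq:normal}.

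\begin{lemma}\label{lem:transfer}
Let $Z>0$. There is $C$, depending only on $d$ and $\kappa$, such that the following holds under \textup{(G1)} and \textup{(G2)}. If $\cN(\eps)\le Z\eps^{-\theta}$ for all $\eps>0$, then $D_N\le CZ^{1/\theta}N^{-2/d}$ for all $N$. If the hypothesis holds for all sufficiently small $\eps$, then the conclusion holds for all sufficiently large $N$.
\end{lemma}

\section{Discussions}\label{sec:discussion}

Greedy tree-structured quantizers attain the optimal order of distortion under the same moment condition as optimal quantizers. Our analysis leaves several questions open. The constants that it produces grow rapidly with $d$, and we do not know the true dependence of the asymptotic ratio on the dimension. For a source on a $k$-dimensional curved manifold we obtain only $o(N^{-2/d})$, whereas $O(N^{-2/k})$ is the natural target. We measure the size of a tree by its number of leaves, so we do not treat the rule of \cite{RG91}, which trades distortion against expected depth. Finally, splitting the principal direction at the mean or the median need not satisfy Condition~\ref{cond:split}, and such rules require a separate argument.

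\begin{thebibliography}{99}\small

\bibitem{BS67} Birman, M. Sh. and Solomyak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR Sbornik} \textbf{2} 295--317.

\bibitem{BBL05} Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} \textbf{9} 323--375.

\bibitem{BW82} Bucklew, J. A. and Wise, G. L. (1982). Multidimensional asymptotic quantization theory with $r$th power distortion measures. \emph{IEEE Trans. Inform. Theory} \textbf{28} 239--247.

\bibitem{BGGM80} Buzo, A., Gray, A. H., Gray, R. M. and Markel, J. D. (1980). Speech coding based upon vector quantization. \emph{IEEE Trans. Acoust. Speech Signal Process.} \textbf{28} 562--574.

\bibitem{CDR21} Cecini, E., De Vito, E. and Rosasco, L. (2019). Multi-scale vector quantization with reconstruction trees. arXiv:1907.03875.

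\bibitem{CVFL22} Chi, C.-M., Vossler, P., Fan, Y. and Lv, J. (2022). Asymptotic properties of high-dimensional random forests. \emph{Ann. Statist.} \textbf{50} 3415--3438.

\bibitem{DF09} Dasgupta, S. and Freund, Y. (2009). Random projection trees for vector quantization. \emph{IEEE Trans. Inform. Theory} \textbf{55} 3229--3242.

\bibitem{EC65} Edwards, A. W. F. and Cavalli-Sforza, L. L. (1965). A method for cluster analysis. \emph{Biometrics} \textbf{21} 362--375.

\bibitem{ELP20} El Nmeir, R., Luschgy, H. and Pag\`es, G. (2020). New approach to greedy vector quantization. arXiv:2003.14145.

\bibitem{EMM98} Eskin, A., Margulis, G. and Mozes, S. (1998). Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture. \emph{Ann. of Math.} \textbf{147} 93--141.

\bibitem{GL00} Graf, S. and Luschgy, H. (2000). \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Math. \textbf{1730}. Springer.

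\bibitem{GN98} Gray, R. M. and Neuhoff, D. L. (1998). Quantization. \emph{IEEE Trans. Inform. Theory} \textbf{44} 2325--2383.

\bibitem{LP15} Luschgy, H. and Pag\`es, G. (2015). Greedy vector quantization. \emph{J. Approx. Theory} \textbf{198} 111--131.

\bibitem{MRG85} Makhoul, J., Roucos, S. and Gish, H. (1985). Vector quantization in speech coding. \emph{Proc. IEEE} \textbf{73} 1551--1588.

\bibitem{Nobel97} Nobel, A. B. (1997). Recursive partitioning to reduce distortion. \emph{IEEE Trans. Inform. Theory} \textbf{43} 1122--1133.

\bibitem{NO96} Nobel, A. B. and Olshen, R. A. (1996). Termination and continuity of greedy growing for tree-structured vector quantizers. \emph{IEEE Trans. Inform. Theory} \textbf{42} 191--205.

\bibitem{Pierce70} Pierce, J. N. (1970). Asymptotic quantizing error for unbounded random variables. \emph{IEEE Trans. Inform. Theory} \textbf{16} 81--83.

\bibitem{RG91} Riskin, E. A. and Gray, R. M. (1991). A greedy tree growing algorithm for the design of variable rate vector quantizers. \emph{IEEE Trans. Signal Process.} \textbf{39} 2500--2507.

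\bibitem{Schneider14} Schneider, R. (2014). \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge Univ. Press.

\bibitem{SKK00} Steinbach, M., Karypis, G. and Kumar, V. (2000). A comparison of document clustering techniques. In \emph{KDD Workshop on Text Mining}.

\bibitem{SR13} Sz\'ekely, G. J. and Rizzo, M. L. (2013). Energy statistics: a class of statistics based on distances. \emph{J. Statist. Plann. Inference} \textbf{143} 1249--1272.

\bibitem{VKD09} Verma, N., Kpotufe, S. and Dasgupta, S. (2009). Which spatial partition trees are adaptive to intrinsic dimension? In \emph{Proc. UAI}. arXiv:1205.2609.

\bibitem{WWP88} Wan, S. J., Wong, S. K. M. and Prusinkiewicz, P. (1988). An algorithm for multidimensional data clustering. \emph{ACM Trans. Math. Software} \textbf{14} 153--162.

\bibitem{WM20} Wang, Y. and Moseley, B. (2020). An objective for hierarchical clustering in Euclidean space and its connection to bisecting $k$-means. In \emph{Proc. AAAI}. arXiv:2008.13235.

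\bibitem{Zador82} Zador, P. L. (1982). Asymptotic quantization error of continuous signals and the quantization dimension. \emph{IEEE Trans. Inform. Theory} \textbf{28} 139--149.

\bibitem{ZL25} Zhang, Z. and Luo, H. (2025). Stabilizing the splits through minimax decision trees. arXiv:2502.16758.

\end{thebibliography}

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}
{\large\bf Supplement to ``Optimal Distortion Rates of Greedy\\ Tree-Structured Vector Quantizers''}
\end{center}

\noindent Section~\ref{sec:A} proves the theorems from the lemmas. Section~\ref{sec:B} proves Corollary~\ref{cor:sample} and the lemmas, and Section~\ref{sec:C} verifies the examples. When a cell $A$ is fixed, we omit it from the notation and use primes for its daughters. For instance, $m=m(A)$ and $Q'=Q(A')$.

\section{Proofs of main results}\label{sec:A}

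\subsection{Technical preparation}

Let $A$ be a cell, and let $E\subset A$ be a Borel set of positive mass. Applying \eqref{eq:anova} to the partition $\{E,A\setminus E\}$ gives
\begin{equation}\label{eq:subset}
m(E)\,|\bx(E)-\bx(A)|^2\le\Delta^*(A).
\end{equation}
(If $m(E)=m(A)$, the left side is zero.) Now suppose that $E$ is partitioned into $E_1$ and $E_2$. The sum $\sum_im(E_i)|\bx(E_i)-z|^2$ is smallest at $z=\bx(E)$. Taking $z=\bx(A)$ instead and using \eqref{eq:subset} twice, we get
\begin{equation}\label{eq:mono}
\Delta^*(E)\le2\Delta^*(A).
\end{equation}
By telescoping, every cell $B$ satisfies
\begin{equation}\label{eq:telescope}
\sum_{A\in\cT,\ A\subset B}\Delta(A)\le S(B),
\end{equation}
where $\Delta(A)=0$ for cells that are not split.

For $1\le r\le p$, let $n_r(A)=\big(m(A)^{-1}\int_A|x-\bx(A)|^r d\mu\big)^{1/r}$. Jensen's inequality and the triangle inequality give
\begin{equation}\label{eq:norms}
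n_q\le2\sigma,\qquad \sigma\le2n_q,\qquad n_q\le n_p\le\min\{\diam A,\,2L\}.
\end{equation}
Under \eqref{eq:normal} we have $M(A_0)\le2$, so $L(A_0)\le2$ and $\sigma(A_0)\le8$. Therefore
\begin{equation}\label{eq:root}
\Psi_j(A_0)\le C\quad(1\le j\le d),\qquad \Psi_d(A_0)\le Cw_0 .
\end{equation}
Finally, Condition~\ref{cond:split} and the growing rules are unaffected by translating or dilating $\R^d$, or by multiplying $\mu$ by a constant.

\subsection{Proof of Theorem~\ref{thm:pierce}}

We may assume that $\mu$ is not a point mass. Fix $a\in\R^d$ and replace $X$ by $(X-a)/(\E|X-a|^p)^{1/p}$, so that \eqref{eq:normal} holds. Then $S(A_0)\le1$, and $\cN(\eps)=0$ for $\eps>1$. For $\eps\le1$, inequality \eqref{eq:count} with $T=1$ gives $\cN(\eps)\le C\eps^{-\theta}$. Lemma~\ref{lem:transfer} yields $D_N\le CN^{-2/d}$. Undoing the normalization and taking the infimum over $a$ completes the proof.\qed

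\subsection{Proof of Theorem~\ref{thm:zador}}

After a dilation we may assume \eqref{eq:normal}, since both sides of the assertion scale in the same way. By Lemma~\ref{lem:transfer}, it suffices to prove that
\begin{equation}\label{eq:goal}
\limsup_{\eps\downarrow0}\eps^\theta\cN(\eps)\le9^dC_0\int f^\theta dx
\end{equation}
for a constant $C_0$ that depends only on $d$ and $\kappa$. Fix $\delta=2^{-i}$ with $i\ge1$. Let $\mathcal S$ be the antichain of maximal cells among those of diameter at most $\delta$. It is countable and may be empty.

\medskip\noindent\emph{Step 1: descendants of one small cell.}
For $B\in\mathcal S$, let $\cN_B(\eps)$ be the number of cells $A\subset B$ with $S(A)\ge\eps$. These cells belong to a tree with root $B$ that satisfies Condition~\ref{cond:split} for the law $\mu(\cdot\mid B)$. Under that law their distortions are $S(A)/m(B)$. After a translation, $B$ lies in the unit ball, so \eqref{eq:normal} holds for this law with $p=3$. Applying \eqref{eq:count} with $p=3$, $T=1$ and threshold $\eps/m(B)$, and using $s<1$, we find
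\begin{equation}\label{eq:local}
\limsup_{\eps\downarrow0}\eps^\theta\cN_B(\eps)\le C_0\,m(B)^\theta\vol(B)^{1-\theta},
\end{equation}
where $C_0$ depends only on $d$ and $\kappa$.

\medskip\noindent\emph{Step 2: the remaining cells.}
Fix $T\ge1$ and a finite family $\mathcal F\subset\mathcal S$. Let $U$ be the union of the cells in $\mathcal S\setminus\mathcal F$. Put $r=\eps^{1/(d+2)}$, and take $\eps$ so small that $Tr\le\delta$. We divide the cells with $S(A)\ge\eps$ into three classes.

The first class consists of the cells with $u(A)\ge T$. By \eqref{eq:count}, it has at most $CT^{-\alpha}(\eps^{-\theta}+\eps^{-s\theta})$ members.

The second class consists of the cells with $\rho(A)\ge Tr$. We apply Theorem~\ref{thm:count} with $\chi=\eta$ and with thresholds $Tr$ for $\rho$ and $1$ for $u$. Since $\gamma+\chi/(d+2)=\theta(1+\gamma)$, we have $\lambda=\eps^\theta T^{\eta/(1+\gamma)}$. So this class has at most $CT^{-\eta/(1+\gamma)}\eps^{-\theta}+o(\eps^{-\theta})$ members.

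Every other cell has $u(A)<T$ and $\rho(A)<Tr<1\le L(A)$. Hence $\diam A<Tr\le\delta$, and $A$ lies in a member of $\mathcal S$. The cells that lie in members of $\mathcal F$ are counted by \eqref{eq:local}. Consider those that lie in $U$. The maximal ones among them are disjoint, and each has distortion at most $(Tr)^2$ times its mass. By \eqref{eq:telescope}, the decreases of all these cells sum to at most $\mu(U)(Tr)^2$. By Lemma~\ref{lem:compare}, each decrease is at least $c\,\eps T^{-2\alpha}$. Since $r^2/\eps=\eps^{-\theta}$, there are at most $CT^{2+2\alpha}\mu(U)\eps^{-\theta}$ such cells.

Now multiply the three counts by $\eps^\theta$ and let $\eps\downarrow0$. Next let $\mathcal F$ increase to $\mathcal S$, so that $\mu(U)\to0$. Then let $T\to\infty$. The result is
\begin{equation}\label{eq:sumS}
\limsup_{\eps\downarrow0}\eps^\theta\cN(\eps)\le C_0\sum_{B\in\mathcal S}m(B)^\theta\vol(B)^{1-\theta}.
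\end{equation}

\medskip\noindent\emph{Step 3: comparison with the density.}
Partition $\R^d$ into half-open dyadic cubes $I$ of side $\delta$, and let $f_i=\mu(I)/\delta^d$ on $I$. Assign each $B\in\mathcal S$ to a cube $I$ that it meets. Then $B$ lies in the union $3I$ of $I$ and its neighbors. By H\"older's inequality, the cells assigned to $I$ contribute at most $\mu(3I)^\theta(3\delta)^{d(1-\theta)}$ to the sum in \eqref{eq:sumS}. By subadditivity of $x\mapsto x^\theta$, the whole sum is at most
\[
9^d\sum_I\mu(I)^\theta\delta^{d(1-\theta)}=9^d\int f_i^\theta dx .
\]

It remains to let $i\to\infty$. By the differentiation theorem for measures, $f_i\to f$ almost everywhere. On each unit cube $I_z=z+[0,1)^d$, $z\in\mathbb Z^d$, the functions $f_i^\theta$ are bounded in $L^{1/\theta}$. They are therefore uniformly integrable, and $\int_{I_z}f_i^\theta\to\int_{I_z}f^\theta$. Moreover, $\int_{I_z}f_i^\theta\le\mu(I_z)^\theta$ by Jensen's inequality, and
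\[
\sum_z\mu(I_z)^\theta\le\Big(\sum_z\mu(I_z)(1+|z|)^p\Big)^\theta\Big(\sum_z(1+|z|)^{-pd/2}\Big)^{1-\theta}<\infty
\]
because $p>2$. Dominated convergence gives $\int f_i^\theta\to\int f^\theta$, which proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:packing}}

By \eqref{eq:top} and \eqref{eq:root}, the sum of $\Psi_d$ over any antichain is at most $Cw_0$. This proves the theorem for $d=1$, so let $d\ge2$.

We first count the \emph{balanced} cells, meaning those with $\omega(A)\ge\tau$. The function $\Psi_d$ is nonincreasing along every branch of the tree. By \eqref{eq:psi} and \eqref{eq:a}, each daughter of a balanced cell $A$ has potential $\Psi_d$ at most $(1-\tau)^{\eta/(d+2)}\Psi_d(A)$. Hence, for $t>0$, a branch contains at most $C$ balanced cells with $\Psi_d\in[t,2t)$. Sorting these cells by their number of ancestors of the same kind divides them into at most $C$ antichains. It follows that
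\begin{equation}\label{eq:balanced}
\#\{B\in\cT:B\text{ is balanced},\ t\le\Psi_d(B)<2t\}\le Cw_0/t .
\end{equation}

We may assume that $\mathcal A$ is finite and that $\Psi_1\ge\lambda$ on $\mathcal A$. Then $\Phi\ge\lambda^s$ on $\mathcal A$. Call a split cell \emph{exceptional} if alternative 1) of Lemma~\ref{lem:drift} fails for it. Exceptional cells are balanced. Assign each $A\in\mathcal A$ to its nearest exceptional proper ancestor, if it has one.

Let $\mathcal A_0$ be the set of unassigned cells. All their proper ancestors satisfy alternative 1), so
\[
\lambda^s\,\#\mathcal A_0\le\sum_{A\in\mathcal A_0}\Phi(A)\le\Phi(A_0)\le C .
\]
Let $\mathcal A_B$ be the set of cells assigned to an exceptional cell $B$. All cells strictly between $B$ and a member of $\mathcal A_B$ satisfy alternative 1), and $B$ satisfies alternative 2). Hence
\[
\lambda^s\,\#\mathcal A_B\le\Phi(B')+\Phi(B'')\le C\,\Psi_d(B)^s .
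\]
In particular, $\mathcal A_B$ is empty unless $\Psi_d(B)\ge c\lambda$. We group the cells $B$ according to the interval $[2^ic\lambda,2^{i+1}c\lambda)$ that contains $\Psi_d(B)$, and apply \eqref{eq:balanced}:
\[
\#\mathcal A\le C\lambda^{-s}+C\sum_{i\ge0}\frac{w_0}{2^i\lambda}\,2^{is}.
\]
The series converges because $s<1$.\qed

\subsection{Proof of Theorem~\ref{thm:count}}

For integers $k,l\ge0$, let $\mathcal G_{k,l}$ be the set of cells with
\[
\rho(A)\ge\delta,\qquad 2^k\eps\le S(A)<2^{k+1}\eps,\qquad 2^lT\le u(A)<2^{l+1}T .
\]
Every member of $\mathcal G_{k,l}$ lies in a maximal member, and the maximal members form an antichain. By Lemma~\ref{lem:compare}, they satisfy $\Psi_1\ge c\lambda g_{k,l}$, where
\[
g_{k,l}=2^{k\gamma/(1+\gamma)}(2^lT)^{6\alpha}\ge1 .
\]
Since $s\ge1/2$, Theorem~\ref{thm:packing} shows that there are at most $Cg_{k,l}^{-1/2}(w_0\lambda^{-1}+\lambda^{-s})$ maximal members.

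Let $B$ be one of them. By Lemma~\ref{lem:compare}, every $A\in\mathcal G_{k,l}$ has $\Delta(A)\ge c\,2^k\eps(2^lT)^{-2\alpha}$. Since $S(B)<2^{k+1}\eps$, inequality \eqref{eq:telescope} shows that $B$ contains at most $C(2^lT)^{2\alpha}$ members of $\mathcal G_{k,l}$. Therefore
\[
\#\mathcal G_{k,l}\le C\,2^{-k\gamma/(2+2\gamma)}(2^lT)^{-\alpha}\big(w_0\lambda^{-1}+\lambda^{-s}\big).
\]
Summing over $k$ and $l$ completes the proof.\qed

\section{Proofs of Corollary~\ref{cor:sample} and the key lemmas}\label{sec:B}

\subsection{Proof of Corollary~\ref{cor:sample}}

Let $\mathcal E$ be the class of sets $\{x:|x-g(x)|^2>t\}$, where $t\ge0$ and $g$ is constant on each leaf of a hyperplane tree with at most $N$ leaves. There are at most $4^N$ shapes of such trees. Half-spaces and balls in $\R^d$ both have VC dimension $d+1$. By Sauer's lemma, the number $\mathbb S$ of subsets that $\mathcal E$ can pick out of $2n$ points is at most $4^N(2n+1)^{(d+1)(2N-1)}$.

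Put $y=(\log\mathbb S+\log(4/\delta))/n$. The Vapnik--Chervonenkis relative deviation inequality \cite[Theorem~5.1]{BBL05} states that, with probability at least $1-\delta$, every $E\in\mathcal E$ satisfies $\mu(E)-\mu_n(E)\le2\sqrt{y\,\mu(E)}$. This implies $\mu(E)\le2\mu_n(E)+4y$.

The values of $\hat g$ lie in the unit ball, so $|x-\hat g(x)|^2\le4$ on the support of $\mu$. Taking $g=\hat g$ and integrating over $t\in[0,4]$ gives
\[
\int|x-\hat g(x)|^2d\mu\le2\int|x-\hat g(x)|^2d\mu_n+16y .
\]
Theorem~\ref{thm:pierce}, applied to $\mu_n$ with $p=3$, bounds the integral on the right by $CN^{-2/d}$.\qed

\subsection{Proof of Lemma~\ref{lem:sid}}

\emph{Step 1: a tail bound.}
For $r>0$, the set $\{x\in A:|x-\bx|\ge r\}$ is covered by the $2d$ sets $\{x\in A:\pm(x_i-\bx_i)\ge r/\sqrt d\}$. Each of these that has positive mass has its centroid at distance at least $r/\sqrt d$ from $\bx$. By \eqref{eq:subset},
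\[
\mu\{x\in A:|x-\bx|\ge r\}\le2d^2\Delta^*/r^2 .
\]
Hence, for every Borel set $E\subset A$ of positive mass,
\begin{equation}\label{eq:weak}
\begin{split}
\frac1{m(E)}\int_E|x-\bx|^qd\mu&\le\int_0^\infty qr^{q-1}\min\Big\{1,\frac{2d^2\Delta^*}{m(E)r^2}\Big\}dr\\
&=\frac2{2-q}\Big(\frac{2d^2\Delta^*}{m(E)}\Big)^{q/2}\le C\Big(\frac{\nu h^2}{m(E)}\Big)^{q/2},
\end{split}
\end{equation}
where the last step uses Condition~\ref{cond:split}. Taking $E=A$ and using \eqref{eq:norms}, we get $m\sigma^2\le C\nu h^2$. This is the second assertion of the lemma. It implies $h\ge c\sigma$, because $\nu\le m$.

Let $Y'$ and $Y''$ be distributed as $X-\bx$ given $X\in A'$ and given $X\in A''$, respectively. Since $\nu\le\min\{m',m''\}$, inequality \eqref{eq:weak} also gives
\begin{equation}\label{eq:childmoment}
\E|Y'|^q+\E|Y''|^q\le Ch^q .
\end{equation}

\medskip\noindent\emph{Step 2: the energy distance.}
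Take $Y'$ and $Y''$ independent, and let tildes denote further independent copies. Expanding the double integral that defines $Q$ gives
\[
Q-Q'-Q''=\frac\nu2\,\mathcal D,\qquad
\mathcal D=2\E|Y'-Y''|^q-\E|Y'-\tilde Y'|^q-\E|Y''-\tilde Y''|^q .
\]
For $0<q<2$, scaling and rotation invariance show that
\[
|z|^q=c_{d,q}\int_{\R^d}\big(1-\cos\langle\xi,z\rangle\big)|\xi|^{-d-q}d\xi
\]
with a constant $c_{d,q}>0$. Applying this to each term of $\mathcal D$ gives the representation \cite{SR13}
\[
\mathcal D=c_{d,q}\int_{\R^d}|\varphi''(\xi)-\varphi'(\xi)|^2\,|\xi|^{-d-q}d\xi ,
\]
where $\varphi'$ and $\varphi''$ are the characteristic functions of $Y'$ and $Y''$.

Let $z=\bx''-\bx'$, so that $|z|\ge h$. The inequality $|e^{it}-1-it|\le2|t|^q$, valid for all real $t$, and \eqref{eq:childmoment} imply
\[
|\varphi''(\xi)-\varphi'(\xi)|\ge|\langle\xi,z\rangle|-C(h|\xi|)^q .
\]
Since $q>1$, there is $c_0>0$ such that the right side is at least $h|\xi|/4$ whenever $|\xi|\le c_0/h$ and $\langle\xi,z\rangle\ge|\xi||z|/2$. Integrating over this sector gives
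\[
\mathcal D\ge c\,h^2\int_0^{c_0/h}t^{1-q}dt\ge c\,h^q .
\]

Finally, we use $h^2\ge c\,m\sigma^2/\nu$ and $\nu/m=\omega(1-\omega)\ge\omega/2$ to conclude that
\[
Q-Q'-Q''\ge c\,\nu h^q\ge c\Big(\frac\nu m\Big)^{1-q/2}m\sigma^q\ge c_1\omega^\beta Q .\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:section}}

We begin with a pyramid inequality. If $F\subset H$ is compact and convex, and $y$ is at distance $\ell'$ from $H$, then
\begin{equation}\label{eq:pyramid}
V_{j+1}\big(\conv(F\cup\{y\})\big)\ge c\,\ell'\,V_j(F).
\end{equation}
This is trivial if $\dim F<j$. Otherwise, John's ellipsoid theorem in the affine hull of $F$ provides a box $P\subset F$ such that $F$ lies in a translate of $d^{3/2}P$. Let $P_j$ be a $j$-dimensional face of $P$ of largest volume. Then $V_j(F)\le CV_j(P)\le CV_j(P_j)$. The pyramid with base $P_j$ and apex $y$ has $(j+1)$-dimensional volume at least $\ell'V_j(P_j)/(j+1)$. So \eqref{eq:pyramid} follows from monotonicity.

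Let $F_k=K\cap H\cap\B_k$, and choose $k_0$ with $2R\le2^{k_0}<4R$. Suppose first that $k\le k_0$ and that $F_k$ contains a point $x$. With $t=2^{k-k_0}$, the point $y=(1-t)x+tz$ lies in $K\cap\B_{k+1}$ and is at distance $t\ell$ from $H$. By \eqref{eq:pyramid},
\[
2^{-k(j+\eta)}V_j(F_k)\le C\,\frac R\ell\,2^{-(k+1)(j+1+\eta)}V_{j+1}(K\cap\B_{k+1}).
\]
This also holds if $F_k$ is empty. So the terms of $W_j(K\cap H)$ with $k\le k_0$ sum to at most $C(R/\ell)W_{j+1}(K)$.

Suppose next that $k>k_0$, and let $t=2^{k_0-k-1}$. The homothety $x\mapsto(1-t)w+tx$ maps $F_k$ into $F_{k_0}$, because $R+2^{k_0-1}\le2^{k_0}$. Thus $V_j(F_k)\le t^{-j}V_j(F_{k_0})$, that is,
\[
2^{-k(j+\eta)}V_j(F_k)\le2^j\,2^{-(k-k_0)\eta}\cdot2^{-k_0(j+\eta)}V_j(F_{k_0}).
\]
So the terms with $k>k_0$ sum to at most a constant times the term with $k=k_0$, which has already been bounded.\qed

\subsection{Proof of Lemma~\ref{lem:drift}}

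Throughout, $1\le j\le d-1$, so that $b_j\ge1/2$. Recall also that $1+\gamma\le(d+2)/2$. None of $m$, $Q$, $M$ and $W_j$ increases from a cell to a daughter. For $Q$ this follows from Lemma~\ref{lem:sid}.

\medskip\noindent\emph{Step 1: unbalanced splits.}
Let $s\in[1/2,1]$ be arbitrary. The lighter daughter has mass $\omega m$. By \eqref{eq:psi} and \eqref{eq:a}, its value of $\Psi_j^s$ is at most
\[
\omega^{sa_j/(1+\gamma)}\Psi_j^s\le\omega^{\eta/(2d+4)}\Psi_j^s .
\]
By Lemma~\ref{lem:sid}, the value for the other daughter is at most
\[
(1-c_1\omega^\beta)^{sb_j/(1+\gamma)}\Psi_j^s\le\Big(1-\frac{c_1\omega^\beta}{2d+4}\Big)\Psi_j^s .
\]
By \eqref{eq:q}, we have $\beta<\eta/(2d+4)$. Hence there is $\tau\in(0,1/2)$, independent of $s$, such that
\begin{equation}\label{eq:unbalanced}
\Psi_j(A')^s+\Psi_j(A'')^s\le\Psi_j(A)^s\qquad\text{whenever }\omega<\tau .
\end{equation}

\medskip\noindent\emph{Step 2: balanced splits.}
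Suppose that $\omega\ge\tau$. Let $H$ be the splitting hyperplane, and let $K=\cl A$. The centroids $\bx'$ and $\bx''$ belong to $K$, and their norms are at most $\max\{L',L''\}\le\tau^{-1/p}L$. They lie in opposite closed half-spaces of $H$, so the segment joining them meets $H$. Their distances from $H$ add up to $h$. By Lemma~\ref{lem:sid}, one of these distances is at least $h/2\ge c\sigma$. Now \eqref{eq:valuation} and Lemma~\ref{lem:section}, with $R=\tau^{-1/p}L$, give
\[
W_j'+W_j''\le W_j+W_j(K\cap H)\le W_j+C\,\frac L\sigma\,W_{j+1}.
\]
Lemma~\ref{lem:sid} also gives $Q'+Q''\le(1-c_1\tau^\beta)Q$. Since $a_j+b_j+e_j+1=1+\gamma$, H\"older's inequality yields, for some $c_2\in(0,1)$,
\begin{align*}
\Psi_j(A')+\Psi_j(A'')
&\le\big(m^{a_j}(Q'+Q'')^{b_j}M^{e_j}(W_j'+W_j'')\big)^{1/(1+\gamma)}\\
&\le(1-c_2)\Big(m^\gamma\sigma^{d-j}L^{j+\eta}\Big(W_j+C\frac L\sigma W_{j+1}\Big)\Big)^{1/(1+\gamma)}\\
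&=(1-c_2)\big(\Psi_j^{1+\gamma}+C\Psi_{j+1}^{1+\gamma}\big)^{1/(1+\gamma)}\\
&\le(1-c_2)\Psi_j+C\Psi_{j+1}.
\end{align*}
Choose $s\in[1/2,1)$ so close to $1$ that $2^{1-s}(1-c_2)^s=1-2\zeta$ with $\zeta>0$. The inequalities $x^s+y^s\le2^{1-s}(x+y)^s$ and $(x+y)^s\le x^s+y^s$ then give
\begin{equation}\label{eq:step}
\Psi_j(A')^s+\Psi_j(A'')^s\le(1-2\zeta)\Psi_j(A)^s+C_3\Psi_{j+1}(A)^s .
\end{equation}

\medskip\noindent\emph{Step 3: summing over dimensions.}
Let $\Gamma=\max\{1,C_3/\zeta\}$, and define
\[
\Phi=\sum_{j=1}^{d-1}\Gamma^{j-1}\Psi_j^s .
\]
Then $\Phi\ge\Psi_1^s$, and $\Phi(A_0)\le C$ by \eqref{eq:root}. If $\omega<\tau$, alternative 1) follows from \eqref{eq:unbalanced}. If $\omega\ge\tau$, we multiply \eqref{eq:step} by $\Gamma^{j-1}$ and sum over $j$. Since $C_3/\Gamma\le\zeta$, this gives
\[
\Phi(A')+\Phi(A'')\le(1-\zeta)\Phi(A)+C_4\Psi_d(A)^s,\qquad C_4=C_3\Gamma^{d-2}.
\]
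If $C_4\Psi_d(A)^s\le\zeta\Phi(A)$, then alternative 1) holds. Otherwise the right side is at most $(C_4/\zeta)\Psi_d(A)^s$, and alternative 2) holds.\qed

\subsection{Proof of Lemma~\ref{lem:compare}}

By \eqref{eq:norms}, we have $n_p\le2\rho$ and $\sigma\le4\rho$, so $u\ge1$. The definition of $\alpha$ and H\"older's inequality give $n_2\le n_q^{1-\alpha}n_p^\alpha$. Therefore
\begin{equation}\label{eq:interp}
S=m\,n_2^2\le m(2\sigma)^{2-2\alpha}(2\rho)^{2\alpha}\le4m\sigma^2u^{2\alpha}.
\end{equation}
By Lemma~\ref{lem:sid}, $\Delta\ge\nu h^2\ge c\,m\sigma^2$. Together with \eqref{eq:interp}, this proves the bound on $\Delta$.

The convex set $\cl A$ contains $\bx$ and a point at distance at least $\rho/2$ from $\bx$. So it contains a segment of length $\rho/2$ starting at $\bx$. Since $|\bx|\le L$ and $\rho\le L$, this segment lies in $\B_k$ for the $k$ with $2L\le2^k<4L$. Hence $W_1\ge(4L)^{-1-\eta}\rho/2$. Using $d-1-2\gamma=\chi-1$ and \eqref{eq:interp}, we obtain
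\[
\Psi_1^{1+\gamma}\ge c\,m^\gamma\sigma^{d-1}\rho
=c\,(m\sigma^2)^\gamma\Big(\frac\rho\sigma\Big)^{1-\chi}\rho^\chi
\ge c\,S^\gamma\rho^\chi\,u^{1-\chi-2\alpha\gamma}.
\]
The last inequality in \eqref{eq:q} gives
\[
1-\chi-2\alpha\gamma\ge\tfrac34-d\alpha\ge3(d+2)\alpha\ge6\alpha(1+\gamma).
\]
Since $u\ge1$, the bound on $\Psi_1$ follows.\qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

We may assume that $D_N>0$. Call $S(A)$ the score of a cell under (G1), and $\Delta(A)$ its score under (G2). Let $A_N\in\cP_N$ have the largest score, and let $t_N>0$ be that score.

Consider a cell $A$ that was split before $\cP_N$ was reached. At that time, the current partition contained a cell $B\supset A_N$ whose score was at most that of $A$. Under (G1), this gives $S(A)\ge S(B)\ge t_N$. Under (G2), Condition~\ref{cond:split} and \eqref{eq:mono} give
\[
S(A)\ge\Delta(A)\ge\Delta(B)\ge\kappa\Delta^*(B)\ge\kappa\Delta^*(A_N)/2\ge\kappa t_N/2 .
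\]
Counting these $N-1$ cells together with $A_N$, we get
\begin{equation}\label{eq:Nbound}
N\le\cN(\kappa t_N/2).
\end{equation}

Next, let $A$ be a cell contained in some $B\in\cP_N$. Under (G1), we have $\Delta(A)\le S(B)\le t_N$. Under (G2), we have $\Delta(A)\le2\Delta^*(B)\le2\Delta(B)/\kappa$. In both cases $\Delta(A)\le2t_N/\kappa$.

For small $\eps$, refine $\cP_N$ by splitting cells until all have distortion less than $\eps$. This takes at most $\cN(\eps)$ splits. The total distortion is then at most $\eps(N+\cN(\eps))$, which tends to zero with $\eps$. So $D_N$ equals the sum of $\Delta(A)$ over all cells $A$ contained in members of $\cP_N$. Since $\Delta\le S$, it follows that
\begin{equation}\label{eq:Dbound}
D_N\le\int_0^{2t_N/\kappa}\#\{A\in\cT:\Delta(A)\ge\eps\}\,d\eps\le\int_0^{2t_N/\kappa}\cN(\eps)\,d\eps .
\end{equation}

Suppose that $\cN(\eps)\le Z\eps^{-\theta}$ for all $\eps$. Then \eqref{eq:Nbound} gives $2t_N/\kappa\le4\kappa^{-2}(Z/N)^{1/\theta}$, and \eqref{eq:Dbound} gives
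\[
D_N\le\frac{Z}{1-\theta}\Big(\frac4{\kappa^2}\Big)^{1-\theta}\Big(\frac ZN\Big)^{(1-\theta)/\theta}=CZ^{1/\theta}N^{-2/d}.
\]
If the hypothesis holds only for small $\eps$, then the nonincreasing function $\cN$ is still finite everywhere. So \eqref{eq:Nbound} forces $t_N\to0$, and the same computation applies for all large $N$.\qed

\section{Additional technical details}\label{sec:C}

\subsection{Verifying Condition~\ref{cond:split} for Examples~\ref{ex:means}--\ref{ex:lloyd}}\label{sec:verify}

In Example~\ref{ex:means}, the cost of the pair $(z_1,z_2)$ is strictly less than $S(A)$. Hence $z_1\ne z_2$, and both sides of the bisector have positive mass. Let $v=(z_2-z_1)/|z_2-z_1|$. The two points have the same projection onto $v^\perp$. So the components orthogonal to $v$ contribute at least as much to the cost as they do to $S(A)$. The component along $v$ contributes at least its distortion within the two daughters. The cost is therefore at least $S(A)-\nu h^2$, which gives $\nu h^2\ge\kappa\Delta^*(A)$. An optimal pair exists \cite[Theorem~4.12]{GL00}, and its cost is $S(A)-\Delta^*(A)$.

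For Example~\ref{ex:axes}, take an optimal 2-means partition of $A$. By \eqref{eq:anova}, there is a basis vector $e$ such that this partition decreases the distortion of $\langle X,e\rangle$ by at least $\Delta^*(A)/d$. The optimal 2-means solution for $\langle X,e\rangle$ on $A$ does at least as well, and it is a threshold split with normal $e$. Hence the chosen split has $\nu h^2\ge\Delta^*(A)/d$.

In Example~\ref{ex:lloyd}, the initial pair has cost at most $S(A)-\Delta^*(A)/d$. Lloyd iterations do not increase the cost, so Example~\ref{ex:means} applies with $\kappa=1/d$.

\subsection{Proofs for Examples~\ref{ex:finite} and~\ref{ex:depth}}

In Example~\ref{ex:finite}, the split at the origin decreases the distortion by $(1-t+t^2)^2$. Splitting off an extreme atom decreases it by $(1-t)/(1+t)$. The former is larger, because
\[
(1-t+t^2)^2(1+t)=(1-t+t^2)(1+t^3)>1-t .
\]
After the second split, one of the two halves is still intact, so $D_3=t(1-t)^3/2$. The codewords $-1,0,1$ show that $D_3^*\le t^3$.

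In Example~\ref{ex:depth}, the event $\{X\ge10^i\}$ has probability $r^i$, and on this event $X$ is distributed as $10^iX$. The split just below $10^i$ therefore decreases the distortion by
\[
\frac{r^i(10^i-1)^2}{1-r^i}\,(\E X)^2 .
\]
The coefficient equals $81/199$ for $i=1$ and is at most $2^{-i}\le1/4$ for $i\ge2$. So the optimal split removes the smallest atom, and by self-similarity so does every later split. At depth $k$, the only cell with positive distortion is the one carrying $\{X\ge10^k\}$. Its distortion is $r^k10^{2k}\operatorname{Var}(X)=2^{-k}\operatorname{Var}(X)$. Since $10^{2.3}<200$, Theorem~\ref{thm:pierce} applies and gives the bound on $D_N$.

\end{document}
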